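\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Expect}{\operatorname{\mathbb{E}}}
\newcommand{\vct}[1]{\bm{#1}}
\newcommand{\Proj}{\bm{\Pi}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\nres}[1]{\Vert\vct{#1}\Vert_{C\to D}}
\newcommand{\sres}[1]{\sigma_{C\to D}(\vct{#1})}
\newcommand{\om}{\vct{\omega}}
\newcommand{\mE}{\mathcal{E}}
\renewcommand{\phi}{\varphi}

\title[Gordon's inequality by a reflection]{Gordon's inequality for conically restricted operators by a reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

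\begin{document}

\begin{abstract}
A theorem of Amelunxen and Lotz bounds the norm and the smallest singular value of a Gaussian matrix, restricted to a pair of convex cones, by the projections of two Gaussian vectors. It is usually derived from the comparison theorems of Slepian and Gordon. This note gives a direct proof of about a page, in which the essential step is the symmetry of a Gaussian vector under reflection in a hyperplane. The proof uses no comparison theorem, no integration by parts, no second derivatives, and no smooth substitute for the maximum. The same reflection proves Gordon's theorem itself, along with the variant for convex functions due to Amelunxen and Lotz.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this note is a Gaussian matrix viewed as an operator between two convex cones. Its restricted norm and restricted singular value enter the analysis of Renegar's condition number and of convex methods for linear inverse problems. Amelunxen and Lotz~\cite{AL14} bound both quantities through general comparison theorems for Gaussian processes. We show that their bounds can be proved from scratch, with less work than those general theorems require.

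The result is stated in Section~\ref{sec:intro-thm}. Section~\ref{sec:intro-idea} describes the idea of the proof, and Section~\ref{sec:context} compares it with earlier ones.

\subsection{Conically restricted operators}\label{sec:intro-thm}

Let $C\subseteq\R^m$ and $D\subseteq\R^n$ be closed convex cones, where $C\neq\{\vct0\}$ so that $C$ meets the unit sphere. Writing $\Proj_D$ for the nearest point map onto~$D$, one defines for $\vct A\in\R^{n\times m}$
\[
  \nres{A}:=\max_{\vct x\in C\cap S^{m-1}}\norm{\Proj_D(\vct{Ax})},\qquad
  \sres{A}:=\min_{\vct x\in C\cap S^{m-1}}\norm{\Proj_D(\vct{Ax})}.
\]
Throughout, ``increasing'' is meant in the weak sense.

\begin{theorem}[{\cite[Thm.~1.1]{AL14}}]\label{thm:main}
Let $\vct G\in\R^{n\times m}$, $\vct g\in\R^m$, $\vct g'\in\R^n$ and $\gamma\in\R$ be independent and standard Gaussian. If $f\colon\R\to\R$ is increasing and convex, then
\begin{align}
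  \Expect\big[f(\nres{G})\big] &\leq \Expect\big[f\big(\norm{\Proj_D(\vct g')}+\norm{\Proj_C(\vct g)}\big)\big]. \label{eq:conv}
\intertext{If $f$ is only assumed to be increasing, then, whenever the expectations exist in $[-\infty,\infty]$,}
  \Expect\big[f(\nres{G}+\gamma)\big] &\leq \Expect\big[f\big(\norm{\Proj_D(\vct g')}+\norm{\Proj_C(\vct g)}\big)\big], \label{eq:norm}\\
  \Expect\big[f(\sres{G}+\gamma)\big] &\geq \Expect\big[f\big(\norm{\Proj_D(\vct g')}-\norm{\Proj_C(\vct g)}\big)\big]. \label{eq:sval}
\end{align}
\end{theorem}

Inequality~\eqref{eq:sval} is stated as it is proved in~\cite[Cor.~4.7]{AL14}.\footnote{In the introduction of~\cite{AL14} a misplaced parenthesis puts $\gamma$ outside~$f$. That version fails for $C=\R^2$, $D=\R$, $f=1_{(0,\infty)}$, where its left-hand side is zero and its right-hand side is positive.}

\subsection{The idea of the proof}\label{sec:intro-idea}

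All three bounds come from one inequality between two maxima over a subset of the sphere. Rotate the first maximum into the second, and picture the terms of the maximum as runners in a race. The maximum moves with the velocity of whoever is in the lead. Given a runner's position, his velocity is a symmetric random variable. We exhibit a reflection that turns a negative velocity into the opposite positive one, leaves that runner where he is, and moves no rival forward. Every outcome in which he leads while moving backward is thereby matched with an equally likely one in which he leads while moving forward at the same speed. On average, then, the maximum cannot fall.

\subsection{Context and contributions}\label{sec:context}

\subsubsection{Earlier proofs}

Bounds of this type go back to Chevet~\cite{Che78} and Gordon~\cite{Gor85,Gor88}, building on Slepian's lemma~\cite{Sle62}; the auxiliary variable~$\gamma$ belongs to this tradition. In~\cite{AL14}, inequalities~\eqref{eq:norm} and~\eqref{eq:sval} are deduced from Gordon's theorem, which is quoted. Inequality~\eqref{eq:conv} is deduced from a new variant of that theorem. The variant is proved by a method of Maurer~\cite{Mau11}, which changes one distance at a time in the space of Euclidean distance matrices.

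The shortest earlier route to Theorem~\ref{thm:main} that we know obtains~\eqref{eq:conv} from~\eqref{eq:norm} by Jensen's inequality, and the other two bounds by Kahane's method~\cite{Kah86}, cf.~\cite[Sec.~3.3]{LT91} and~\cite[Ch.~8]{FR13}. After choosing a path between two Gaussian arrays, it takes three steps.
\begin{enumerate}
  \item Gaussian integration by parts expresses the derivative of $\Expect[\Phi]$ along the path through the Hessian of a function~$\Phi$.
  \item For $\Phi$ one takes a smoothed min-max, or a smoothed indicator of one of its level sets, and determines the signs of the mixed second derivatives. Alternatively, one differentiates in the sense of distributions.
  \item One writes $\norm{\Proj_D(\cdot)}$ as a maximum, discretizes both cones, and checks the covariance hypotheses for two doubly indexed processes. The comparison is then applied once to a maximum and once to a min-max.
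\end{enumerate}
Explicit smoothings for the second step appear in~\cite{Cha05,PT21}, and the introduction of~\cite{GS26} gives a recent account of the method. For Slepian's lemma there is also an early geometric proof by Chartres~\cite{Cha63}.

\subsubsection{Contributions}

The contribution of this note is the proof; no novelty is claimed for the inequalities. We keep the path, and the routine reductions to a finite subset of~$C$ and to $C^1$ data. The three steps above are replaced by a single observation: in the direction~$\vct w$ that represents the velocity of one term, the event that this term is the maximum is increasing. This is read off from the one-line identity~\eqref{eq:shift}, which is all that remains of the covariance computation. The maximum itself is never smoothed, and the cone~$D$ is never discretized.

Three ingredients are borrowed. Treating the norm and the singular value at once, by means of a Lipschitz function and its negative, is due to Khaoulani~\cite{Kha92}, who proved the comparison of the means in Proposition~\ref{prop:lip} by the second order method. The rotation along which velocity is independent of position is the one in the Maurey--Pisier proof of Gaussian concentration~\cite{Pis86}. Pairing the two signs of an independent Gaussian component is part of Maurer's method as presented in~\cite[Lem.~B.3]{AL14}, which is the closest relative of our argument. Here the pairing is applied to the velocity of the rotation. This treats all rivals simultaneously and makes the theory of distance matrices unnecessary.

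Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}. Appendix~\ref{sec:general}, which is not needed for it, proves the two general comparison theorems~\cite[Thms.~B.1 and~B.2]{AL14} by the same method.

\section{Comparison by reflection}\label{sec:proof}

We record the symmetry argument in Section~\ref{sec:refl}, use it to compare two maxima in Section~\ref{sec:lip}, and specialize to cones in Section~\ref{sec:cones}.

For real random variables write $X\preceq Y$ if $\Prob\{X>\lambda\}\leq\Prob\{Y>\lambda\}$ for all $\lambda\in\R$. This implies $\Expect[f(X)]\leq\Expect[f(Y)]$ for every increasing~$f$ for which both sides exist, since the superlevel sets of~$f$ are half-lines. Conversely, to prove $X\preceq Y$ it is enough to consider increasing $C^1$ functions with $f$ and~$f'$ bounded, since these approximate $1_{(\lambda,\infty)}$ pointwise and boundedly.

\subsection{The reflection}\label{sec:refl}

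We say that a function $H$ on a Euclidean space~$\mE$ \emph{increases along} $\vct w\in\mE$ if $H(\vct v+\lambda\vct w)\geq H(\vct v)$ for all $\vct v\in\mE$ and $\lambda\geq0$. The following is a simple case of Chebyshev's correlation inequality.

\begin{lemma}\label{lem:refl}
Let $\om$ be standard Gaussian in~$\mE$, and let $H$ be a bounded Borel function that increases along~$\vct w$. Then $\Expect[\ip{\vct w}{\om}H(\om)]\geq0$.
\end{lemma}

\begin{proof}
We may assume $\norm{\vct w}=1$. The mirror image $\om^*:=\om-2\ip{\vct w}{\om}\vct w$ has the same distribution as~$\om$, and $\ip{\vct w}{\om^*}=-\ip{\vct w}{\om}$. Hence
\[
  2\Expect\big[\ip{\vct w}{\om}H(\om)\big]=\Expect\big[\ip{\vct w}{\om}\big(H(\om)-H(\om^*)\big)\big],
\]
and the two factors on the right never have opposite signs.
\end{proof}

\subsection{Lipschitz functions of a Gaussian matrix}\label{sec:lip}

\begin{proposition}\label{prop:lip}
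Let $M\subseteq S^{m-1}$ be nonempty and closed, and let $\phi\colon\R^n\to\R$ be $1$-Lipschitz. With $\vct G,\vct g,\vct g',\gamma$ as in Theorem~\ref{thm:main},
\begin{equation}\label{eq:lip}
  \max_{\vct x\in M}\phi(\vct{Gx})+\gamma\;\preceq\;\phi(\vct g')+\max_{\vct x\in M}\ip{\vct g}{\vct x}.
\end{equation}
\end{proposition}

\begin{proof}
Fix an increasing $C^1$ function $f$ with $f$ and $f'$ bounded. By dominated convergence we may assume that $M$ is finite (exhaust a countable dense subset) and that $\phi$ is $C^1$ (convolve with a narrow bump function). Put $\om:=(\vct G,\gamma,\vct g',\vct g)$, a standard Gaussian vector in $\R^{n\times m}\times\R\times\R^n\times\R^m$.

\smallskip
\emph{Rotation.} For $\theta\in[0,\frac\pi2]$ let $c:=\cos\theta$, $s:=\sin\theta$, and
\[
  \vct u_{\vct x}:=c\,\vct{Gx}+s\,\vct g',\qquad
  t_{\vct x}:=c\,\gamma+s\ip{\vct g}{\vct x},\qquad
  F_{\vct x}:=\phi(\vct u_{\vct x})+t_{\vct x},\qquad
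  F:=\max_{\vct x\in M}F_{\vct x}.
\]
As $\theta$ runs from $0$ to $\frac\pi2$, the variable $F$ passes from the left-hand side of~\eqref{eq:lip} to the right-hand side. It is Lipschitz in~$\theta$. Wherever its derivative $\dot F$ exists in $(0,\frac\pi2)$, it equals $\dot F_{\vct x}$ for each maximizer~$\vct x$, because $F-F_{\vct x}$ has a minimum there. Order~$M$, and let $A_{\vct x}$ be the event that $\vct x$ is the first maximizer. Since $|\dot F_{\vct x}|\leq2\norm{\om}$, Fubini's theorem gives
\begin{equation}\label{eq:deriv}
  \Expect[f(F)]\Big|_{\theta=0}^{\theta=\pi/2}
  =\int_0^{\pi/2}\sum_{\vct x\in M}\Expect\big[\dot F_{\vct x}H_{\vct x}\big]\,d\theta,
  \qquad H_{\vct x}:=f'(F_{\vct x})\,1_{A_{\vct x}}.
\end{equation}
We show that every term of the sum is nonnegative.

\smallskip
\emph{Reflection.} Fix $\theta$ and $\vct x$, and let $\vct y:=\nabla\phi(\vct u_{\vct x})$, so that $\norm{\vct y}\leq1$. By the chain rule,
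\begin{equation}\label{eq:w}
  \dot F_{\vct x}=\ip{\vct w}{\om},\qquad \vct w:=(-s\,\vct y\vct x^T,\,-s,\;c\,\vct y,\;c\,\vct x).
\end{equation}
Regard $\vct y$ for the moment as a constant vector. For $\lambda\geq0$ and $\vct z\in M$, adding $\lambda\vct w$ to~$\om$ has the effect
\begin{equation}\label{eq:shift}
  (\vct u_{\vct z},\,t_{\vct z})\longmapsto(\vct u_{\vct z}+a_{\vct z}\vct y,\;t_{\vct z}-a_{\vct z}),
  \qquad a_{\vct z}:=\lambda cs\,(1-\ip{\vct x}{\vct z})\geq0 .
\end{equation}
As $\phi$ is $1$-Lipschitz, no $F_{\vct z}$ grows. As $a_{\vct x}=0$, neither $\vct u_{\vct x}$ nor $F_{\vct x}$ changes. Therefore $H_{\vct x}$ increases along~$\vct w$, and $\vct w$ lies in the kernel~$L$ of the linear map $\om\mapsto\vct u_{\vct x}$.

Now condition on the component of $\om$ in~$L^\perp$. This fixes $\vct u_{\vct x}$, so that $\vct y$ and $\vct w\in L$ are indeed constant, while the component of~$\om$ in~$L$ is still standard Gaussian. Lemma~\ref{lem:refl}, applied in the space~$L$, shows that $\dot F_{\vct x}H_{\vct x}=\ip{\vct w}{\om}H_{\vct x}$ has nonnegative conditional expectation.
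\end{proof}

\subsection{The restricted norm and the restricted singular value}\label{sec:cones}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The nearest point $\vct p=\Proj_D(\vct u)$ satisfies $\ip{\vct u}{\vct y}\leq\ip{\vct p}{\vct y}$ for all $\vct y\in D$, with equality for $\vct y=\vct p$. This gives the familiar formula
\[
  \norm{\Proj_D(\vct u)}=\max\{\ip{\vct u}{\vct y}:\vct y\in D,\ \norm{\vct y}\leq1\},
\]
so $\norm{\Proj_D(\cdot)}$ is $1$-Lipschitz. The same formula for~$C$ shows that $\ip{\vct g}{\vct x}\leq\norm{\Proj_C(\vct g)}$ for all $\vct x\in M:=C\cap S^{m-1}$. Proposition~\ref{prop:lip} with $\phi=\pm\norm{\Proj_D(\cdot)}$ now yields
\begin{align*}
  \nres{G}+\gamma&\;\preceq\;\norm{\Proj_D(\vct g')}+\norm{\Proj_C(\vct g)},\\
  -\sres{G}+\gamma&\;\preceq\;-\norm{\Proj_D(\vct g')}+\norm{\Proj_C(\vct g)}.
\end{align*}
The first line gives~\eqref{eq:norm}. The second gives~\eqref{eq:sval} on negating both sides, as $\gamma$ is symmetric and independent of~$\vct G$. Finally, a convex~$f$ has an affine minorant, so the expectations in~\eqref{eq:conv} and~\eqref{eq:norm} exist. Jensen's inequality in~$\gamma$ gives $\Expect[f(\nres{G})]\leq\Expect[f(\nres{G}+\gamma)]$, and~\eqref{eq:conv} follows from~\eqref{eq:norm}.
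\end{proof}

\section{Conclusion}

The three bounds of Theorem~\ref{thm:main} rest on the orthogonal invariance of the Gaussian distribution and on the inequality $\phi(\vct u+a\vct y)-a\leq\phi(\vct u)$ for $a\geq0$ and $\norm{\vct y}\leq1$. The proof suggests a question that we leave open.

\smallskip
{\bf An explicit coupling.} By~\eqref{eq:lip}, its two sides can be coupled so that the inequality holds pointwise. Our reflections act at one angle~$\theta$ at a time. Can they be assembled into an explicit measure preserving transformation of~$\om$ that realizes such a coupling?

\begin{thebibliography}{Mau11}

\bibitem[AL14]{AL14}
D.~Amelunxen and M.~Lotz.
\newblock Gordon's inequality and condition numbers in conic optimization.
\newblock arXiv:1408.3016, 2014.

\bibitem[Cha63]{Cha63}
B.~A. Chartres.
\newblock A geometrical proof of a theorem due to Slepian.
\newblock {\em SIAM Rev.}, 5:335--341, 1963.

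\bibitem[Cha05]{Cha05}
S.~Chatterjee.
\newblock An error bound in the Sudakov--Fernique inequality.
\newblock arXiv:math/0510424, 2005.

\bibitem[Che78]{Che78}
S.~Chevet.
\newblock S\'eries de variables al\'eatoires gaussiennes \`a valeurs dans $E\hat\otimes_\varepsilon F$. Application aux produits d'espaces de Wiener abstraits.
\newblock {\em S\'eminaire Maurey--Schwartz}, expos\'e~XIX, 1977--78.

\bibitem[FR13]{FR13}
S.~Foucart and H.~Rauhut.
\newblock {\em A mathematical introduction to compressive sensing}.
\newblock Birkh\"auser, 2013.

\bibitem[Gor85]{Gor85}
Y.~Gordon.
\newblock Some inequalities for Gaussian processes and applications.
\newblock {\em Israel J. Math.}, 50(4):265--289, 1985.

\bibitem[Gor88]{Gor88}
Y.~Gordon.
\newblock On Milman's inequality and random subspaces which escape through a mesh in~$\R^n$.
\newblock In {\em Geometric aspects of functional analysis}, Lecture Notes in Math.~1317, pages 84--106. Springer, 1988.

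\bibitem[GS26]{GS26}
O.~Gu\'edon and F.~Souli.
\newblock An extension of a theorem of Chevet.
\newblock arXiv:2607.09311, 2026.

\bibitem[Kah86]{Kah86}
J.-P. Kahane.
\newblock Une in\'egalit\'e du type de Slepian et Gordon sur les processus gaussiens.
\newblock {\em Israel J. Math.}, 55:109--110, 1986.

\bibitem[Kha92]{Kha92}
B.~Khaoulani.
\newblock A Gordon--Chevet type inequality.
\newblock arXiv:math/9201231, 1992.

\bibitem[LT91]{LT91}
M.~Ledoux and M.~Talagrand.
\newblock {\em Probability in Banach spaces}.
\newblock Springer, 1991.

\bibitem[Mau11]{Mau11}
A.~Maurer.
\newblock A proof of Slepian's inequality.
\newblock \url{www.andreas-maurer.eu/Slepian3.pdf}, 2011.

\bibitem[Pis86]{Pis86}
G.~Pisier.
\newblock Probabilistic methods in the geometry of Banach spaces.
\newblock In {\em Probability and analysis}, Lecture Notes in Math.~1206. Springer, 1986.

\bibitem[PT21]{PT21}
G.~Peccati and N.~Turchi.
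\newblock The discrepancy between min-max statistics of Gaussian and Gaussian-subordinated matrices.
\newblock arXiv:2109.12137, 2021.

\end{thebibliography}

\appendix

\section{The general comparison theorems}\label{sec:general}

Lemma~\ref{lem:refl} also suffices for arbitrary Gaussian arrays. For $\vct Z\in\R^{m\times n}$ write $F(\vct Z):=\min_i\max_jZ_{ij}$.

\begin{theorem}\label{thm:general}
Let $\vct X,\vct Y\in\R^{m\times n}$ be centered Gaussian arrays such that, for all $j,\ell$,
\begin{align*}
  \Expect|X_{ij}-X_{k\ell}|^2&\geq\Expect|Y_{ij}-Y_{k\ell}|^2\quad\text{if } i=k,\\
  \Expect|X_{ij}-X_{k\ell}|^2&\leq\Expect|Y_{ij}-Y_{k\ell}|^2\quad\text{if } i\neq k.
\end{align*}
Then $\Expect[f(F(\vct X))]\geq\Expect[f(F(\vct Y))]$ for $f\colon\R\to\R$ in each of the following cases:
\begin{enumerate}
  \item $f$ is the identity;
  \item $\Expect X_{ij}^2=\Expect Y_{ij}^2$ for all $i,j$, the function $f$ is increasing, and both expectations exist;
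  \item $\Expect X_{ij}^2\geq\Expect Y_{ij}^2$ for all $i,j$, and $f$ is increasing and convex.
\end{enumerate}
\end{theorem}

An increasing function commutes with finite minima and maxima. So cases~(1) and~(2) are Gordon's theorem in the form~\cite[Thm.~B.1]{AL14}. Case~(3), applied to the arrays $(X_{ij}-X_0)$ and $(Y_{ij}-Y_0)$ and to the function $t\mapsto f(\max\{t,0\})$, is~\cite[Thm.~B.2]{AL14}.

\begin{proof}
We may assume that $f$ is $C^1$ with bounded derivative. In case~(2) this was explained in Section~\ref{sec:proof}. In case~(3), $f$ is an increasing limit of maxima of finitely many supporting lines, and these can be smoothed by convolution.

Denote pairs of indices by $p,q$. The hypotheses involve only the numbers
\[
  \Delta_{pq}:=\Expect[X_pX_q]-\Expect[Y_pY_q],
\]
which do not change if we add $\varepsilon$ times an independent standard Gaussian array to each of $\vct X$ and~$\vct Y$. As $f\circ F$ is Lipschitz, we can let $\varepsilon\to0$ at the end, and so assume that both covariance matrices are invertible. Realize $\vct X$ and $\vct Y$ as independent linear images of one standard Gaussian vector~$\om$.

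\smallskip
\emph{Rotation.} With $c=\cos\theta$ and $s=\sin\theta$ let $\vct Z:=c\vct Y+s\vct X$, so that $\Expect[\dot Z_pZ_q]=cs\,\Delta_{pq}$. Let $A_p$ be the event that $Z_p$ exceeds all other entries of its row, while every other row has an entry exceeding~$Z_p$. For each~$\theta$ the entries of~$\vct Z$ are almost surely distinct. Then exactly one $A_p$ occurs, and $F(\vct Z)=Z_p$ for all nearby angles. As in~\eqref{eq:deriv}, it is thus enough to show for fixed $\theta\in(0,\frac\pi2)$ that
\[
  \sum_p\Expect[\dot Z_pH_p]\geq0,\qquad H_p:=f'(Z_p)\,1_{A_p}.
\]
The covariance matrix of $\vct Z$ is invertible, so some linear combination $\eta$ of its entries satisfies $\Expect[\eta Z_q]=\frac{cs}2\Delta_{qq}$ for all~$q$. We split the sum as
\begin{equation}\label{eq:split}
  \sum_p\Expect[\dot Z_pH_p]=\Expect\big[\eta\,f'(F(\vct Z))\big]+\sum_p\Expect\big[(\dot Z_p-\eta)H_p\big].
\end{equation}

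\smallskip
\emph{Reflection.} If $\xi=\ip{\vct w}{\om}$, then adding $\vct w$ to $\om$ adds $\Expect[\xi\vct Z]$ to~$\vct Z$. By Lemma~\ref{lem:refl}, we have $\Expect[\xi H(\vct Z)]\geq0$ for every bounded Borel function $H$ that increases along $\Expect[\xi\vct Z]$. We check this condition for each term on the right of~\eqref{eq:split}.

The function $f'\circ F$ increases along $\Expect[\eta\vct Z]=\frac{cs}2(\Delta_{qq})_q$. Indeed, in case~(1) the function is constant, in case~(2) the direction is zero, and in case~(3) the direction is nonnegative and $f'\circ F$ is increasing in every entry.

Next fix $p$ and let $\vct b:=\Expect[(\dot Z_p-\eta)\vct Z]$, that is, $b_q=cs\,(\Delta_{pq}-\frac12\Delta_{qq})$. Then
\[
  b_p=\tfrac{cs}2\Delta_{pp},\qquad
  b_p-b_q=\tfrac{cs}2\big(\Expect|X_p-X_q|^2-\Expect|Y_p-Y_q|^2\big).
\]
By the first identity $f'(Z_p)$ increases along~$\vct b$, for the three reasons just given. By the second, $b_q\leq b_p$ within the row of~$p$ and $b_q\geq b_p$ in all other rows, so $1_{A_p}$ increases along~$\vct b$. Both factors are nonnegative, and hence their product $H_p$ increases along~$\vct b$ as well.
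\end{proof}

\end{document}
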